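\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{One Lovelock type action for BPS and non-BPS\\ small black holes in heterotic string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an action, independent of $D$ and with second order field equations, whose two-charge small black holes have entropy $4\pi\sqrt{nw}$ for $nw>0$ and $2\sqrt2\,\pi\sqrt{|nw|}$ for $nw<0$ in every dimension $D\ge4$. These are the statistical entropies of the BPS and non-BPS extremal states of the heterotic string. The action is Prester's Lovelock type action, which matches only the first value, plus one quartic gauge term. The new coefficient is taken from the first order corrections to large black holes, so the second value is not fitted. We show that the string entropy is a sharp lower bound for all $AdS_2\times\Sigma$ solutions with constant scalars, and that for $D\ge5$ it is attained on infinite-dimensional families of horizons. We also prove that the couplings are unique within this class of actions.
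\end{abstract}

\section{Introduction}

A heterotic string on $T^{9-D}\times S^1$, with momentum $n$ and winding $w$ on the circle, has two kinds of extremal states. For $nw>0$ its supersymmetric side is unexcited and the states are BPS \cite{DH}. For $nw<0$ its bosonic side is unexcited and supersymmetry is broken. When $|nw|\gg1$ the logarithm of the number of states is
\begin{equation}\label{micro}
\mathcal S=2\pi\sqrt{K|nw|}\;,\qquad
K=\begin{cases}4, & nw>0\\ 2, & nw<0.\end{cases}
\end{equation}
The extremal supergravity solutions with these charges have singular horizons of zero area \cite{Sen95,Peet}. Any gravitational account of (\ref{micro}) must therefore rely on higher derivative terms.

For BPS states there are several such accounts. In $D=4$ a supersymmetric curvature squared term produces an $AdS_2\times S^2$ horizon with $K=4$ \cite{Dab}. Sen obtained the same value in $D=4,5$ from the Gauss-Bonnet term alone \cite{Sen05}. Prester \cite{P05} reached all dimensions by including every Lovelock density, with couplings
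\begin{equation}\label{lam}
\lambda_m=\frac{4^{1-m}}{m!}\;.
\end{equation}

The non-BPS value has been harder to obtain. The action of \cite{P05} does not depend on the sign of $nw$. It can be made to give $K=2$, but only with different couplings, which spoil the BPS result \cite{P10,P13}. In $D=4$ both values follow from anomaly arguments, given an $AdS_3$ factor in one more dimension \cite{KL}. They also follow by setting the magnetic charges to zero in the exact entropies of large black holes \cite{PT}, although the solutions become singular in that limit. In $D=5$ the same limit gives the wrong numbers \cite{CPF,PT}. We know of no action that gives both lines of (\ref{micro}) in any $D\ge5$.

In this paper we give one that does so in all $D\ge4$. We add to the action of \cite{P05} a single term, quartic in the left-moving gauge field, and fix its coefficient from large black holes. For each sign of $nw$ there is then exactly one $AdS_2\times S^{D-2}$ solution, and its entropy is (\ref{micro}).

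We also drop spherical symmetry. On any $AdS_2\times\Sigma$ solution with constant scalars the entropy is at least (\ref{micro}), and the solutions that attain this value are characterized by one scalar equation for the metric of $\Sigma$. Finally, we prove two statements of \cite{P05} that were checked there only at low orders: the uniqueness of (\ref{lam}) and an exponential form of the Lagrangian. Like \cite{Sen05,P05}, we study near horizon solutions of a model action, and do not claim that it is the full effective action of the string.

\section{Effective action with a quartic gauge term}

The fields are the string frame metric, the dilaton $S$, the radius $T$ and two gauge fields $F^{(1)}$, $F^{(2)}$, normalized as in \cite{P05}. The right-moving and left-moving combinations of the gauge fields are
\begin{equation}
F^\pm=\frac1{\sqrt2}\left(TF^{(1)}\pm T^{-1}F^{(2)}\right).
\end{equation}
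We consider the actions $I=\frac{1}{16\pi G_N}\int d^Dx\sqrt{-g}\,S\,\mathcal L$ with
\begin{align}
\mathcal L&=\sum_{m\ge1}\alpha'^{m-1}\lambda_mL_m+S^{-2}(\nabla S)^2-T^{-2}(\nabla T)^2+\mathcal M\;,\label{action}\\
\mathcal M&=-F^+_{\mu\nu}F^{+\mu\nu}-F^-_{\mu\nu}F^{-\mu\nu}
+\kappa\,\alpha'\,F^{-\mu}{}_\nu F^{-\nu}{}_\rho F^{-\rho}{}_\sigma F^{-\sigma}{}_\mu\;.\label{M}
\end{align}
Here $\lambda_1=1$, $\kappa\ge0$, and the Lovelock densities \cite{Lov} are
\begin{equation}
L_m=2^{-m}\,\delta^{\rho_1\sigma_1\ldots\rho_m\sigma_m}_{\mu_1\nu_1\ldots\mu_m\nu_m}
R^{\mu_1\nu_1}{}_{\rho_1\sigma_1}\cdots R^{\mu_m\nu_m}{}_{\rho_m\sigma_m}\;,\qquad L_0=1\;.
\end{equation}
For $\kappa=0$ this is the class studied in \cite{P05}. The new term respects T-duality and contains no derivatives of field strengths, so the field equations remain of second order.\footnote{Quartic gauge terms do occur in the heterotic effective action \cite{GS}. We do not derive $\kappa$ from there.}

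Put $\epsilon=\alpha'/4$ and define the total curvature
\begin{equation}
P=\sum_{m\ge0}\frac{\epsilon^m}{m!}\,L_m\;.
\end{equation}
For the couplings (\ref{lam}) the first sum in (\ref{action}) is $(P-1)/\epsilon$. The variation of $\int\sqrt{|g|}\,P$ is $\frac12\int\sqrt{|g|}\,\mathcal G^{\mu\nu}\delta g_{\mu\nu}$, where \cite{Lov}
\begin{equation}
\mathcal G^\mu{}_\nu=\sum_{m\ge0}\frac{\epsilon^m}{2^mm!}\,
\delta^{\mu\rho_1\sigma_1\ldots\rho_m\sigma_m}_{\nu\mu_1\nu_1\ldots\mu_m\nu_m}
R^{\mu_1\nu_1}{}_{\rho_1\sigma_1}\cdots R^{\mu_m\nu_m}{}_{\rho_m\sigma_m}\;.
\end{equation}

To see what is special about $P$, expand the delta symbol in $L_m$ as a signed sum over permutations. Each permutation divides the $m$ curvature factors into clusters that are connected by contractions. Both the sign and the value of the term factorize over the clusters. Let $\tilde L_m$ be the sum of the terms with a single cluster. Then $L_m$ is the sum, over all partitions of $\{1,\ldots,m\}$, of the product of the $\tilde L$'s of the blocks. By the exponential formula for set partitions,
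\begin{equation}\label{exp}
P=\exp\sum_{m\ge1}\frac{\epsilon^m}{m!}\,\tilde L_m
\end{equation}
as a formal series in $\epsilon$. This is the formula conjectured in section 5 of \cite{P05}.

On a product $M_1\times M_2$, a connected contraction vanishes unless all its indices belong to one factor. So each $\tilde L_m$ is additive. The same expansion writes $\mathcal G^\mu{}_\nu$ as $P$ times the sum of the clusters attached to the free indices. It follows that the mixed components of $\mathcal G$ vanish and that
\begin{equation}\label{prod}
P(M_1\times M_2)=P(M_1)P(M_2)\;,\qquad
\mathcal G^i{}_j(M_1\times M_2)=P(M_1)\,\mathcal G^i{}_j(M_2)\;,
\end{equation}
for $i,j$ along $M_2$. These are identities between polynomials, so they hold for every $\epsilon$. The first is equivalent to the known product rule for Gauss-Bonnet curvatures (see e.g.\ \cite{Labbi}).

\section{Near horizon analysis}

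Let $\Sigma$ be a closed connected Riemannian manifold of dimension $d=D-2$. We look for solutions
\begin{equation}\label{ansatz}
ds^2=v_1\Big(-x^2dt^2+\frac{dx^2}{x^2}\Big)+ds^2_\Sigma\;,\qquad
S=u_S\;,\quad T=u_T\;,\quad F^{(i)}_{xt}=e_i\;,
\end{equation}
with constants $v_1,u_S,u_T>0$ and $e_i$. The field strengths are parallel, so the gauge field equations hold identically. Following \cite{Sen06} we define $f=\frac{u_Sv_1}{16\pi G_N}\int_\Sigma\mathcal L$. The charges and the Wald entropy are $q_i=\partial f/\partial e_i$ and $\mathcal S=2\pi(e_1q_1+e_2q_2-f)$. The dilaton equation is $\mathcal L=0$, so $f$ vanishes on shell. The charges are related to momentum and winding by \cite{Sen08,P05}
\begin{equation}\label{q}
q_1=\frac{2n}{\sqrt{\alpha'}}\;,\qquad q_2=\frac{2w}{\sqrt{\alpha'}}\;,
\end{equation}
and we assume $nw\ne0$.

On (\ref{ansatz}) we have
\begin{equation}
\mathcal M=2E_+^2+2E_-^2+2\kappa\alpha'E_-^4\;,\qquad
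E_\pm=\frac{u_Te_1\pm e_2/u_T}{\sqrt2\,v_1}\;.
\end{equation}
Since $u_T\,\partial E_\pm/\partial u_T=E_\mp$, the equation for $T$ is $E_+E_-(1+\kappa\alpha'E_-^2)=0$. Hence one of $E_\pm$ vanishes.

Because $\mathcal M$ depends on $u_T$ only through $u_Te_1$ and $e_2/u_T$, this equation can also be written $e_1q_1=e_2q_2$. The sum $e_1q_1+e_2q_2$ is positive, so $e_1e_2$ has the sign of $nw$. From $E_+^2-E_-^2=2e_1e_2/v_1^2$ we conclude that $E_-=0$ for $nw>0$ and $E_+=0$ for $nw<0$. In both cases $u_T^2=|n/w|$.

It is convenient to use the positive variables
\begin{equation}
\xi=\frac{\epsilon}{v_1}\;,\qquad K=\frac{4|e_1e_2|}{\epsilon}\;,\qquad \eta=K\xi^2\;.
\end{equation}
Then
\begin{equation}\label{Meta}
\epsilon\mathcal M=\eta+2k\eta^2\;,\qquad
k=\begin{cases}0,& nw>0\\ \kappa,& nw<0,\end{cases}
\end{equation}
and (\ref{q}) gives
\begin{equation}\label{SK}
\mathcal S=4\pi\sqrt{e_1e_2q_1q_2}=2\pi\sqrt{K|nw|}\;.
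\end{equation}
So $K$ has the same meaning as in (\ref{micro}). Up to this point the $\lambda_m$ were arbitrary.

Now take the couplings (\ref{lam}) and write $P_\Sigma=P(\Sigma)$. On $AdS_2$ one has $P=1-2\xi$ and $\mathcal G^a{}_b=\delta^a_b$. The function $\mathcal M$ depends on the metric only through its $AdS_2$ block, with $\eta$ inversely proportional to the determinant of that block. By (\ref{prod}), the dilaton equation and the $AdS_2$ and $\Sigma$ components of the metric equation are
\begin{align}
(1-2\xi)\,P_\Sigma&=1-\eta-2k\eta^2\;,\label{e1}\\
P_\Sigma&=1+\eta+6k\eta^2\;,\label{e2}\\
(1-2\xi)\,\mathcal G^i{}_j(\Sigma)&=(1-\eta-2k\eta^2)\,\delta^i_j\;.\label{e3}
\end{align}
The mixed components vanish identically, so these are all the remaining field equations. They hold pointwise on $\Sigma$.

The first two equations give
\begin{equation}\label{xi}
\xi P_\Sigma=\eta+4k\eta^2\;.
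\end{equation}
Using this in $\mathcal S=2\pi\sum_i e_i\,\partial f/\partial e_i$ we find
\begin{equation}\label{JM}
\mathcal S=\frac{u_S\,P_\Sigma\,{\rm Vol}(\Sigma)}{4G_N}\;,
\end{equation}
which agrees with the Jacobson-Myers entropy of Lovelock gravity \cite{JM}. Together with (\ref{SK}) it determines $u_S$.

\section{Entropy of small black holes}

We first fix $\kappa$ without reference to small black holes. We then solve (\ref{e1})--(\ref{e3}) for spheres and for general $\Sigma$. For a round sphere of radius $\sqrt{v_2}$ we write $z=\epsilon/v_2$.

\subsection{The quartic coupling}\label{large}

In $D=4,5$ magnetic fluxes through the sphere make the black hole large. Let $K_0>0$ be the two-derivative value of $K$. In $D=4$ it is the product $NW$ of the two magnetic charges, and in $D=5$ it is the three-form charge as normalized in \cite{CPF}. We couple the fluxes minimally.\footnote{In $D=4$ the modulus of the second circle is set to its extremum. For $NW>0$ the flux then lies in a right-moving gauge field, so a duality covariant extension of the quartic term would not see it.} Formula (\ref{SK}) is unchanged, and
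\begin{equation}\label{dyon}
\epsilon\mathcal L=d(d-1)z-V-2\xi+\eta+\Big[-16\lambda_2\,d(d-1)\,\xi z+2k\eta^2\Big]\;,
\end{equation}
where $V=K_0z^2$ in $D=4$ and $V=32K_0^2z^3$ in $D=5$. The equations are $\mathcal L=\partial_\xi\mathcal L=\partial_z\mathcal L=0$, with derivatives taken at fixed $K$.

Without the bracket the solution is $K=K_0$ and $\xi=\eta=1/K_0$, with $d(d-1)z=2/K_0$ in $D=4$ and $3/(2K_0)$ in $D=5$. Since $\mathcal L$ is stationary in $\xi$ and $z$, the first order shift obeys $\xi^2\delta K+[\ldots]=0$. This gives
\begin{equation}
\delta K=32\lambda_2-2k\quad(D=4)\;,\qquad \delta K=24\lambda_2-2k\quad(D=5)\;.
\end{equation}
The complete four-derivative heterotic action gives $\delta K=4$ (BPS) and $2$ (non-BPS) in $D=4$ \cite{SS}. In $D=5$ it gives $3$ and $1$ \cite{CPF}. All four numbers are reproduced if and only if
\begin{equation}\label{kappa}
\lambda_2=\frac18\;,\qquad\kappa=1\;.
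\end{equation}

\subsection{Spherical horizons}

Return to zero magnetic charge and to the couplings (\ref{lam}). If $\xi\ne1/2$, then (\ref{e1}) and (\ref{e3}) imply $\mathcal G^i{}_j=P_\Sigma\,\delta^i_j$. The trace of $\mathcal G^i{}_j$ is $\sum_m(d-2m)\epsilon^mL_m/m!$, so this requires
\begin{equation}\label{other}
\sum_{m\ge1}\frac{\epsilon^m}{(m-1)!}\,L_m(\Sigma)=0\;.
\end{equation}
On a round sphere the left side is positive. Hence $\xi=1/2$, as found for $\kappa=0$ in \cite{P05}. Equations (\ref{e1})--(\ref{e3}) reduce to $\eta+2k\eta^2=1$ and $P_\Sigma=4-2\eta$. Therefore
\begin{equation}\label{Kk}
K=4\eta=\frac{8}{1+\sqrt{1+8k}}\;.
\end{equation}
For $nw>0$ this is $K=4$. For $nw<0$, the value $\kappa=1$ from (\ref{kappa}) gives $K=2$.

It remains to find the radius. On the sphere $P_\Sigma=p_d(z)$, where
\begin{equation}\label{pd}
p_d(z)=\sum_{m=0}^{[d/2]}a_mz^m\;,\qquad a_m=\frac{d!}{(d-2m)!\,m!}\;.
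\end{equation}
This polynomial increases from $1$ to $\infty$ on $z>0$. The equation $p_d(z)=p$ thus has exactly one positive root, where
\begin{equation}\label{p}
p=2\quad(nw>0)\;,\qquad p=3\quad(nw<0)\;.
\end{equation}

We have shown that for (\ref{lam}) and $\kappa=1$, in every $D\ge4$ and for all $nw\ne0$, there is exactly one $AdS_2\times S^{D-2}$ solution. It is given by $p_d(\alpha'/4v_2)=p$ and
\begin{equation}\label{sol}
v_1=\frac{\alpha'}2\;,\quad
u_T=\sqrt{\Big|\frac nw\Big|}\;,\quad
ne_1=we_2=\frac{\sqrt{K\alpha'|nw|}}{4}\;,\quad
u_S=\frac{8\pi G_N\sqrt{K|nw|}}{p\,{\rm Vol}(\Sigma)}\;,
\end{equation}
and its entropy is
\begin{equation}
\mathcal S=4\pi\sqrt{nw}\quad(nw>0)\;,\qquad
\mathcal S=2\sqrt2\,\pi\sqrt{|nw|}\quad(nw<0)\;.
\end{equation}
Both values agree with the string counting. Since $u_S\propto\sqrt{|nw|}$, the horizon is weakly coupled at large charge.

\subsection{General horizons}

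Keep (\ref{lam}) and $\kappa=1$, and let $\Sigma$ be arbitrary. From (\ref{e2}) and (\ref{xi}),
\begin{equation}
K=\frac{\eta}{\xi^2}=\frac{(1+\eta+6k\eta^2)^2}{\eta\,(1+4k\eta)^2}\;.
\end{equation}
For $k=0$ and $k=1$ respectively, this can be written
\begin{equation}
K=4+\frac{(1-\eta)^2}{\eta}\;,\qquad
K=2+\frac{(1-2\eta)^2(1+4\eta+9\eta^2)}{\eta\,(1+4\eta)^2}\;.
\end{equation}
So every solution of the form (\ref{ansatz}) has at least the string entropy. Equality means $\eta=1$ or $\eta=1/2$ respectively. By (\ref{e2}), this happens exactly when
\begin{equation}\label{hor}
P(\Sigma)=p\;,
\end{equation}
with $p$ as in (\ref{p}).

Conversely, suppose that $\Sigma$ satisfies (\ref{hor}) pointwise, and take the remaining fields from (\ref{sol}). Then (\ref{e2}) holds, and both sides of (\ref{e1}) and (\ref{e3}) vanish. Thus \emph{every} metric obeying the single scalar equation (\ref{hor}) is a horizon with the string entropy.\footnote{Products on which part of the Lovelock equations becomes empty are known in vacuum for special couplings \cite{MWR}. Here the degeneracy occurs in all dimensions with the same couplings.}

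In $D=4,5$ we have $P=1+\epsilon R$. Condition (\ref{other}) would give $P_\Sigma=1$, contradicting (\ref{e2}), so all solutions obey (\ref{hor}). This says that $R=4(p-1)/\alpha'$. In $D=4$ the horizon is the round $S^2$ or its antipodal quotient. In $D=5$, by the solution of the Yamabe problem \cite{LP}, the possible horizons are exactly the closed three-manifolds that admit positive scalar curvature.

In every $D\ge5$ there are infinite-dimensional families of solutions already on the sphere. We use the perturbative method applied to a single $L_m$ in \cite{LS}. Let $\gamma_0$ be the round solution. Since $P$ is an invariant polynomial in the curvature, its variation at $\gamma_0$ is a constant multiple of $\delta R$. The constant is nonzero because $p_d'>0$. Under $\gamma_0\to e^{2\varphi}\gamma_0$,
\begin{equation}
\delta R=-2(d-1)\left(\Delta+d/v_2\right)\varphi\;.
\end{equation}
The kernel of this operator consists of the first spherical harmonics, which are odd under the antipodal map. On even functions it is therefore an isomorphism $C^{2,\beta}\to C^{0,\beta}$ of H\"older spaces. By the implicit function theorem, every smooth antipodally symmetric metric close enough to $\gamma_0$ in $C^{2,\beta}$ is conformal to a solution of (\ref{hor}). The solution is smooth by elliptic regularity. For $d\ge3$ these conformal classes form an infinite-dimensional space modulo diffeomorphisms.

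The topology is also very flexible: $S^l\times X$ is a horizon for every $l\ge2$ and every closed connected $X$. It is enough to find a metric on $X$ with $P(X)$ constant and close to $1$. By (\ref{prod}) we can then solve (\ref{hor}) by choosing the radius of $S^l$ so that $p_l=p/P(X)$. If $r=\dim X\le2$, a large metric of constant curvature will do. If $r\ge3$, then $X$ has a metric $\gamma_0$ with $R=-1$ \cite{Besse}. For the metric $(\epsilon/\tau)e^{2\varphi}\gamma_0$, the quantity $(P-1)/\tau$ is a polynomial in $\tau$ whose constant term is $R(e^{2\varphi}\gamma_0)$. Its linearization in $\varphi$ at $\tau=\varphi=0$ is the invertible operator $2[1-(r-1)\Delta]$. So $P(X)=1-\tau$ can be solved for all small $\tau>0$.

\section{Uniqueness of the couplings}

We now let all the $\lambda_m$ be arbitrary real numbers. We require only that in each dimension \emph{some} $AdS_2\times S^{D-2}$ solution with $nw>0$ has $K=4$.

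Write $\lambda_m=4^{1-m}c_m/m!$, so that $c_1=1$. Using $L_m(AdS_2\times S^d)=L_m(S^d)-2mL_{m-1}(S^d)/v_1$ we get
\begin{equation}
\epsilon\mathcal L=U-2\xi Y+K\xi^2\;,\qquad
U=\sum_{m=1}^{j}c_ma_mz^m\;,\qquad Y=\sum_{m=0}^{j}c_{m+1}a_mz^m\;,
\end{equation}
where $j=[d/2]$. The equations $\mathcal L=\partial_\xi\mathcal L=\partial_z\mathcal L=0$ become $Y=K\xi$, $Y^2=KU$ and $U'=2\xi Y'$. A solution with a given $K$ therefore exists if and only if $Y-\sqrt{KU}$ and its derivative vanish together at some $z>0$ with $U>0$.

\subsection{$D=4,5$}

Here $U=a_1z$ and $Y=1+c_2U$. The quadratic $1-\sqrt{K}\sqrt U+c_2U$ in $\sqrt U$ has a double zero only for $K=4c_2$. Hence $c_2=1$.

For the higher dimensions we proceed by induction. Let $j\ge2$, assume $c_1=\dots=c_j=1$, and put $c_{j+1}=1-\delta$. For $d=2j$ and $d=2j+1$ we then have $U=p_d-1$ and
\begin{equation}
Y-2\sqrt U=a_jz^j\,(g^2-\delta)\;,\qquad g(z)=\frac{\sqrt U-1}{\sqrt{a_jz^j}}\;.
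\end{equation}
So $K=4$ occurs if and only if $\delta=0$, or $\delta=g^2$ at a critical point of $g$. Differentiating,
\begin{equation}\label{gp}
zg'=\frac{j\sqrt U-Q}{2\sqrt{a_jz^jU}}\;,\qquad
Q=jU-zU'=\sum_{m=1}^{j}(j-m)a_mz^m\;.
\end{equation}

\subsection{$D=6,7$}

For $j=2$ the coefficients $(a_1,a_2)$ are $(12,12)$ in $D=6$ and $(20,60)$ in $D=7$. In both cases the only critical point is $z=1/2$. It gives $\delta=4/3$ and $\delta=16/15$ respectively. Thus $K=4$ is obtained for
\begin{equation}
\lambda_3\in\Big\{\frac1{96},\,-\frac1{288}\Big\}\quad(D=6)\;,\qquad
\lambda_3\in\Big\{\frac1{96},\,-\frac1{1440}\Big\}\quad(D=7)\;.
\end{equation}
One dimension does not determine the coupling, but the two together do. We must show that the two spurious values differ for every $j$.

\subsection{General dimensions}

First we show that $g$ has exactly one critical point. By (\ref{gp}), $g'$ has the sign opposite to that of the polynomial $Q^2-j^2U$. In this polynomial the coefficient of $z$ is negative, and the coefficients of $z^m$ with $m>j$ are nonnegative. For $2\le m\le j$ the coefficient of $z^m$ is at least
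\begin{equation}\label{coef}
(j-1)(j-m+1)\,a_1a_{m-1}-j^2a_m\;.
\end{equation}
Since $d\le2j+1$,
\begin{equation}
\frac{a_1a_{m-1}}{a_m}=\frac{m\,d(d-1)}{(d-2m+2)(d-2m+1)}>m\,\frac{d-1}{d-3}\ge\frac{mj}{j-1}\;.
\end{equation}
Together with $m(j-m+1)\ge j$, this shows that (\ref{coef}) is positive. Hence $(Q^2-j^2U)/z$ increases strictly from a negative value to $+\infty$.

The function $g$ therefore has a single critical point, which is its global maximum. Call the maximal value $g_d$. It is positive, because $U>1$ for large $z$. The only nonzero value of $\delta$ that gives $K=4$ is $g_d^2$.

Next we compare $d=2j$ with $d=2j+1$. Evaluate the terms $a_mz^m$ at $z$ in the even case and at $\tilde z=(2j+1)^{-1/j}z$ in the odd case. The ratio of the odd term to the even term is
\begin{equation}
\frac{2j+1}{2j+1-2m}\,(2j+1)^{-m/j}=\frac{(1+2j)^{s}}{1+2js}\;,\qquad s=1-\frac mj\;.
\end{equation}
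This equals $1$ for $m=j$. For $1\le m<j$ it is strictly less than $1$, by Bernoulli's inequality. The denominator of $g$ is thus the same in the two cases, while $U$ is strictly smaller in the odd one. Choosing $\tilde z$ to be the maximum point of the odd function gives
\begin{equation}
0<g_{2j+1}<g_{2j}\;.
\end{equation}
The only value of $\delta$ allowed in both dimensions is $\delta=0$. This completes the induction.

To summarize, matching the BPS entropy for $4\le D\le2m+1$ forces $\lambda_2,\ldots,\lambda_m$ to be given by (\ref{lam}). With these couplings, (\ref{Kk}) shows that matching the non-BPS entropy forces $\kappa=1$. Among the actions (\ref{action}) exactly one reproduces (\ref{micro}) in all dimensions. Its four-derivative couplings are those that large black holes require independently, namely (\ref{kappa}).

\section{Some remarks}

Our first remark is that the agreement between small and large black holes is not automatic. Extrapolating the first order result of section \ref{large} to $K_0=0$ in $D=4$ gives $K=4-2\kappa$. The actual small black hole has $K=4\eta$ with $\eta+2\kappa\eta^2=1$. Equating the two gives $(1-\eta)(4\eta^2-1)=0$, so they agree only for $\kappa=0$ and $\kappa=1$. These are precisely the two values of $k$ realized by the heterotic string.

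Second, the same rule works for the bosonic string, where $\lambda_2=1/4$ and neither side is supersymmetric. Replace $\alpha'$ by $2\alpha'$ in the Lagrangian, keeping (\ref{q}), and include the quartic term for both $F^+$ and $F^-$. Both sectors then have $k=1$, and $|e_1e_2|$ is doubled. The entropy is $4\pi\sqrt{|nw|}$ for either sign of $nw$, as appropriate for $c_L=c_R=24$.

Third, if one gives up second order equations, the same action can be made exact for four-dimensional dyons. Let $\Theta_{\mu\nu}=2F^-_{\mu\rho}F^-_\nu{}^\rho$, and add to $\mathcal L$ the term
\begin{equation}
\frac{\alpha'}2\,\Theta^{\mu\nu}(R_{\mu\nu}-\Theta_{\mu\nu})\;.
\end{equation}
The BPS solutions, which have $F^-=0$, are unaffected. In the non-BPS sector $E_+=0$ still solves the equation for $T$, and $\epsilon\mathcal L$ gains the term $4\eta(\xi-\eta)$. Small black holes are now described by
\begin{equation}
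\epsilon\mathcal L=(1-2\xi)\,p_d(z)-1+\eta+4\xi\eta-2\eta^2\;.
\end{equation}
The equations are solved by $\xi=\eta=1/2$ and $p_d=2$, so again $K=2$ in every dimension. In $D=4$ with magnetic charges we add $-K_0z^2$, and substitution shows that
\begin{equation}
z=\xi=\eta=\frac1{K_0+2}\;,\qquad K=K_0+2
\end{equation}
is an exact solution. The BPS solution has the same $z$ and $\xi$, with $K=K_0+4$ \cite{Sen08}. This variant therefore gives the known $\alpha'$-exact entropies $2\pi\sqrt{nw(NW+4)}$ and $2\pi\sqrt{|nw|(NW+2)}$ \cite{PT}, together with (\ref{micro}) in all dimensions.

\section{Discussion}

One action with second order equations reproduces the entropy of both families of extremal heterotic string states in every dimension. The reason that $D$ drops out is the product rule (\ref{prod}). The $AdS_2$ radius adjusts so that $P(AdS_2)=0$, and the horizon then disappears from the equation that fixes the electric fields. For round spheres this cancellation was noticed in \cite{P05}. The product rule shows that it is local, so the entropy depends neither on the dimension nor on the shape or topology of the horizon.

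The dependence on the sign of $nw$ is usually attributed to the gravitational Chern-Simons term \cite{KL,P13}. In the $D$-dimensional description it is enough to treat $F^+$ and $F^-$ differently.

The results have clear limits. We fixed $\kappa$ by matching entropies within the class (\ref{action}), and we have not shown that this action is equivalent to the heterotic one, even at four derivatives. The five-dimensional three-charge entropies are matched only to first order. Our classification covers unwarped products with constant scalars. The degeneracy of (\ref{e3}) suggests that fluctuations of the horizon metric need special care, and we have not studied them.

We have also not extended the solutions to infinity. Numerical work on related Gauss-Bonnet models shows that such an extension can fail \cite{CGOO}. Whether the two-charge system has a regular horizon in string theory itself has been questioned \cite{CRR}, and its BPS index is now also studied through complex saddles \cite{CSSV,CMT}. An index does not count the non-BPS states. It would therefore be interesting to understand why first order data from large black holes fix their entropy correctly in all dimensions.

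\begin{thebibliography}{99}
\bibitem{DH} A.~Dabholkar and J.~A.~Harvey, Phys.\ Rev.\ Lett.\ {\bf 63} (1989) 478.
\bibitem{Sen95} A.~Sen, \emph{Extremal black holes and elementary string states}, hep-th/9504147.
\bibitem{Peet} A.~W.~Peet, \emph{Entropy and supersymmetry of $D$-dimensional extremal electric black holes versus string states}, hep-th/9506200.
\bibitem{Dab} A.~Dabholkar, \emph{Exact counting of black hole microstates}, hep-th/0409148.
\bibitem{Sen05} A.~Sen, \emph{Stretching the horizon of a higher dimensional small black hole}, hep-th/0505122.
\bibitem{P05} P.~Prester, \emph{Lovelock type gravity and small black holes in heterotic string theory}, hep-th/0511306.
\bibitem{P10} P.~Dominis Prester, \emph{$\alpha'$-corrections and heterotic black holes}, arXiv:1001.1452.
\bibitem{P13} P.~Dominis Prester, \emph{Small black holes in the large $D$ limit}, arXiv:1304.7288.
\bibitem{KL} P.~Kraus and F.~Larsen, \emph{Microscopic black hole entropy in theories with higher derivatives}, hep-th/0506176.
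\bibitem{PT} P.~Dominis Prester and T.~Terzi\'c, \emph{$\alpha'$-exact entropies for BPS and non-BPS extremal dyonic black holes in heterotic string theory from ten-dimensional supersymmetry}, arXiv:0809.4954.
\bibitem{CPF} M.~Cvitan, P.~Dominis Prester and A.~Ficnar, \emph{$\alpha'^2$-corrections to extremal dyonic black holes in heterotic string theory}, arXiv:0710.3886.
\bibitem{Lov} D.~Lovelock, J.\ Math.\ Phys.\ {\bf 12} (1971) 498.
\bibitem{GS} D.~J.~Gross and J.~H.~Sloan, Nucl.\ Phys.\ B {\bf 291} (1987) 41.
\bibitem{Labbi} M.-L.~Labbi, \emph{On Gauss-Bonnet curvatures}, arXiv:0709.4376.
\bibitem{Sen06} A.~Sen, \emph{Black hole entropy function and the attractor mechanism in higher derivative gravity}, hep-th/0506177.
\bibitem{Sen08} A.~Sen, \emph{Entropy function for heterotic black holes}, hep-th/0508042.
\bibitem{JM} T.~Jacobson and R.~C.~Myers, Phys.\ Rev.\ Lett.\ {\bf 70} (1993) 3684.
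\bibitem{SS} B.~Sahoo and A.~Sen, \emph{$\alpha'$-corrections to extremal dyonic black holes in heterotic string theory}, hep-th/0608182.
\bibitem{MWR} H.~Maeda, S.~Willison and S.~Ray, \emph{Lovelock black holes with maximally symmetric horizons}, arXiv:1103.4184.
\bibitem{LP} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 17} (1987) 37.
\bibitem{LS} L.~L.~de Lima and N.~L.~Santos, \emph{The Yamabe problem for Gauss-Bonnet curvatures: a local result around space forms}, arXiv:1005.0584.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987), chapter 4.
\bibitem{CGOO} C.-M.~Chen, D.~V.~Gal'tsov, N.~Ohta and D.~G.~Orlov, \emph{Global solutions for higher-dimensional stretched small black holes}, arXiv:0910.3488.
\bibitem{CRR} P.~A.~Cano, P.~F.~Ram\'{\i}rez and A.~Ruip\'erez, \emph{The small black hole illusion}, arXiv:1808.10449.
\bibitem{CSSV} C.~Chowdhury, A.~Sen, P.~Shanmugapriya and A.~Virmani, \emph{Supersymmetric index for small black holes}, arXiv:2401.13730.
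\bibitem{CMT} Y.~Chen, S.~Murthy and G.~J.~Turiaci, \emph{Gravitational index of the heterotic string}, arXiv:2402.03297.
\end{thebibliography}

\end{document}
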